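# Sharp bounds for the Banach-valued $\bar\partial$-problem in the disc and the best constant in Carleson's embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brudnyi constructed a bounded linear solution operator for $\bar\partial F=f/(1-|z|^2)$ with Banach-valued data supported on a quasi-interpolating set. For data dominated by an arbitrary weight, we show that the optimal norm lies between $\frac12N$ and $(1+e)N$, where $N$ is an explicit potential, and that both constants are best possible. In Brudnyi's parameters $\epsilon,\delta$ we determine the optimal bound up to an absolute factor in the whole range, and its exact asymptotics as $\delta\to0$. The main step is to prove that the best constant in the reproducing kernel form of Carleson's embedding theorem is $e$. The best previous constant was $2e$, which Petermichl, Treil and Wick conjectured to be sharp.

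## 1. Introduction

Let $m$ be normalized length on $\mathbb T=\partial\mathbb D$, let $dA$ be area measure, and let $P[g]$ be the Poisson integral of $g$. For $\zeta\in\mathbb D$ and $z\in\overline{\mathbb D}$ put
$$
b_\zeta(z)=\frac{z-\zeta}{1-\bar\zeta z},\qquad \rho(z,\zeta)=|b_\zeta(z)|,\qquad P_\zeta(z)=\frac{1-|\zeta|^2}{|1-\bar\zeta z|^2},\qquad d\lambda(\zeta)=\frac{dA(\zeta)}{\pi(1-|\zeta|^2)^2}.
$$
The measure $\lambda$ is Möbius invariant. The disc $D(p,r)=\{\rho(\cdot,p)<r\}$ has $\lambda$-measure $r^2/(1-r^2)$.

A *weight* is a nonzero function $w\ge0$ in $L^1_{\rm loc}(\mathbb D)$. For a complex Banach space $X$, let $L^\infty_w(X)$ consist of the Bochner measurable $f:\mathbb D\to X$ with $\|f\|_X\le cw$ a.e., normed by the least such $c$. When $w=1_K$ we write $K$ in place of $w$. We seek distributional solutions, bounded in all of $\mathbb D$, of
$$
\bar\partial F=\frac{f}{1-|z|^2},\qquad f\in L^\infty_w(X).\tag{1}
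$$

### Previous results

An *$\epsilon$-chain* of $K$ is a maximal subset whose points have mutual $\rho$-distances at least $\epsilon$. Put $\delta(Z)=\inf_{p\in Z}\prod_{p'\in Z\setminus\{p\}}\rho(p,p')$. For $0<\epsilon<1$ and $0<\delta\le1$, let $\mathcal K(\epsilon,\delta)$ be the class of measurable sets of positive area that have an $\epsilon$-chain $Z$ with $\delta(Z)\ge\delta$.

Brudnyi [2, Theorem 1.1] proved that for $K\in\mathcal K(\epsilon,\delta)$, equation (1) has a linear solution operator $L$ on $L^\infty_K(X)$ with
$$
\|L\|\le 2.5\cdot10^7\,\frac{\epsilon}{1-\epsilon}\max\Big\{1,\frac{\log(1/\delta)}{(1-\epsilon_*)^2}\Big\},\qquad \epsilon_*=\max\{\tfrac12,\epsilon\}.\tag{2}
$$
This theorem is applied in [3]. The operator takes values in the space $C_\rho(\mathbb D,X)$ of bounded $\rho$-uniformly continuous functions, and:

- (i) it commutes with bounded operators $X\to Y$;
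- (ii) if $f$ has compact essential range, then $Lf$ has relatively compact range;
- (iii) if $f$ is $C^1$ on an open set, so is $Lf$.

For scalar data, a bounded solution is known to exist when $w$ is bounded and $w\,dA/(1-|z|^2)$ is a Carleson measure. Havin, Nersessian and Ortega-Cerdà [4, §1] deduce this from work of Berndtsson [1] and, following Seip, from Jones's formula [5]. The second argument also gives a linear operator for Banach-valued data, if one puts the majorant of the data in Jones's exponent. So we do not regard mere existence for bounded weights as new. These results do not give optimal constants.

For a positive measure $\mu$ on $\mathbb D$, put $U_\mu(z)=\int P_z(\zeta)\,d\mu(\zeta)$. Petermichl, Treil and Wick [7, Theorem 0.2] proved
$$
\int|h|^2d\mu\le 2e\,\Big(\sup_{\operatorname{supp}\mu}U_\mu\Big)\|h\|_{H^2}^2.\tag{3}
$$
To my knowledge this is the best constant so far. The same factor $2e$ arises from Jones's interpolation formula in the work of Nicolau, Ortega-Cerdà and Seip [6]. It is conjectured in [7] that $2e$ is sharp in (3), and that $e$ is sharp in Uchiyama's inequality
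$$
\frac1{2\pi}\int|h|^2\,\Delta\varphi\,\log\frac1{|z|}\,dA\le e\|\varphi\|_\infty\|h\|_{H^2}^2\qquad(\varphi\le0\text{ subharmonic}).\tag{4}
$$
A dyadic version of the second question is treated in [8].

### New results

Let $\Lambda(w)$ be the infimum of all $c$ such that, for every *scalar* $f$ with $|f|\le w$, equation (1) has a solution with $\|F\|_\infty\le c$. No linearity is required. Thus $\Lambda(w)$ is a lower bound for every method of solution, for every $X\ne\{0\}$.

A *solution kernel* is a Borel function $k(z,\zeta)$ such that, for a.e. $\zeta$, the function $k(z,\zeta)-(1-|\zeta|^2)/(z-\zeta)$ extends holomorphically to $z\in\mathbb D$. Put
$$
\|k\|_w=\sup_{z\in\mathbb D}\int|k(z,\zeta)|\,w(\zeta)\,d\lambda(\zeta).
$$
If this is finite, then by Fubini's theorem $Lf=\int k(\cdot,\zeta)f(\zeta)\,d\lambda(\zeta)$ solves (1) for every $X$, and $\|L\|\le\|k\|_w$. Finally, with $\rho=\rho(z,\zeta)$, define
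$$
N_w(z)=\int\frac{1-\rho^2}{\rho}\,w\,d\lambda(\zeta),\qquad U_w(z)=\int(1-\rho^2)\,w\,d\lambda(\zeta).
$$
Let $N(w)$ and $U(w)$ be their suprema over $\mathbb D$. Then $U(w)\le N(w)$, and $U_w=U_{\mu_w}$ for $d\mu_w=(1-|\zeta|^2)\,w\,d\lambda$.

**Theorem A.**

(a) Equation (1) has a bounded solution for every $f\in L^\infty_w(\mathbb C)$ if and only if $N(w)<\infty$. In that case there is a solution kernel $k_w$ with
$$
\tfrac12N(w)\le\Lambda(w)\le\|k_w\|_w\le N(w)+eU(w)\le(1+e)N(w).
$$

(b) If $N(K)<\infty$, then also $\|k_K\|_K\le eU(K)+1+\log(1+2eU(K))$. The operator with kernel $k_K$ maps $L^\infty_K(X)$ into $C_\rho(\mathbb D,X)$ and satisfies (i)–(iii).

(c) The constants $\frac12$ and $1+e$ are best possible, even for compact sets. For each $\eta>0$ there are compact sets $K,K'\subset\mathbb D$ and a solution kernel $k$ with
$$
\Lambda(K)>(1+e-\eta)N(K),\qquad \|k\|_{K'}<(\tfrac12+\eta)N(K').
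$$

To state the sharp form of (2), let $S(t)=\sinh t/t$, with $S(0)=1$. Define $\tau\ge0$ by $S(\tau)=1/\delta$, and put
$$
\alpha=\frac{\epsilon^2}{1-\epsilon^2},\qquad x=\alpha\tau,\qquad y=\sqrt{\frac{x}{\log(e+1/x)}},\qquad R=\operatorname{artanh}\epsilon+x+y,
$$
with $y=0$ if $x=0$. We have $\tau\sim\sqrt{6(1-\delta)}$ as $\delta\to1$, and $\tau=\log\frac1\delta+\log\log\frac1\delta+O(1)$ as $\delta\to0$.

**Theorem B.** Let $\Phi$ and $\Phi^*$ be the suprema of $\Lambda(K)$ and of $\|k_K\|_K$ over $K\in\mathcal K(\epsilon,\delta)$. For all $\epsilon$ and $\delta$,
$$
\max\Big\{\frac R{26},\ 2e\alpha\log\frac1\delta\Big\}\le\Phi\le\Phi^*\le8R.
$$
For fixed $\epsilon$ and $\delta\to0$, both $\Phi$ and $\Phi^*$ equal
$$
\frac{2e\,\epsilon^2}{1-\epsilon^2}\log\frac1\delta+O_\epsilon\Big(\log\log\frac1\delta\Big).
$$

By (14) below, $8R\le66\frac{\epsilon}{1-\epsilon}\max\{1,\log\frac1\delta\}$, so this improves (2) for all values of the parameters. For fixed $\delta<1$, the true growth as $\epsilon\to1$ is $(1-\epsilon)^{-1}$ rather than $(1-\epsilon)^{-3}$.

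**Theorem C.** Let $\mu$ be a positive Borel measure on $\mathbb D$ with $U_\mu\le\beta<\infty$ $\mu$-a.e. Then
$$
\int|h|^p\,d\mu\le e\beta\,\|h\|_{H^p}^p\qquad(h\in H^p,\ 0<p<\infty).
$$
The constant $e$ is best possible, even if $U_\mu\le\beta$ on all of $\mathbb D$. The constant $e$ in (4) is also best possible.

Thus the first of the two conjectures from [7] quoted above is false, and the second is true.

**Sources of ideas.** Our kernel has the form used by P. Beurling (see [6]) and by Jones [5]. What is new is the estimate for its outer factor, which we build by an iteration of Rubio de Francia type. The proof of Lemma 1 is modelled on Landau's inequalities for the scores of a tournament. The nested sets in §5.2 imitate the standard extremal examples for the Carleman–Knopp inequality, transferred to the disc by the usual separation of scales.

## 2. The embedding theorem with constant $e$

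For a finite positive measure $\sigma$ with compact support in $\mathbb D$, put
$$
\Psi_\sigma(z)=\int P_\zeta(z)\,d\sigma(\zeta),\qquad z\in\overline{\mathbb D}.
$$
By Fubini's theorem, $\int_{\mathbb T}\Psi_\sigma\,dm=\sigma(\mathbb D)$ and $\int\Psi_\sigma\,d\mu=\int U_\mu\,d\sigma$.

**Lemma 1.** With $\Psi=\Psi_\sigma$,
$$
\int_{\mathbb T}(1+\Psi)\log(1+\Psi)\,dm\le\int_{\mathbb D}\big(1+\log(1+\Psi)\big)\,d\sigma .
$$

*Proof.* For $z,\zeta\in\mathbb D$,
$$
\int_{\mathbb T}P_zP_\zeta\,dm=\frac{1-|z|^2|\zeta|^2}{|1-\bar\zeta z|^2}\le P_z(\zeta)+P_\zeta(z).
$$
Hence every finite positive measure $\sigma'$ with compact support satisfies
$$
\tfrac12\int_{\mathbb T}\Psi_{\sigma'}^2\,dm\le\int\Psi_{\sigma'}\,d\sigma'.\tag{5}
$$
Fix $t>0$. Let $\sigma'$ be the restriction of $\sigma$ to $\{\Psi<t\}$, and let $\psi=\Psi_{\sigma'}$, so that $0\le\psi\le\Psi$. By (5),
$$
\int(t-\Psi)_+\,d\sigma\le\int(t-\psi)\,d\sigma'\le\int_{\mathbb T}\Big(t\psi-\frac{\psi^2}2\Big)dm\le\int_{\mathbb T}\int_0^{\Psi}(t-s)_+\,ds\,dm .
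$$
Subtracting this from the identity $t\sigma(\mathbb D)=\int_{\mathbb T}t\Psi\,dm$ gives
$$
\int\min(\Psi,t)\,d\sigma\ge\int_{\mathbb T}\int_0^\Psi\min(s,t)\,ds\,dm .
$$
Now integrate against $(1+t)^{-2}dt$, using $\int_0^\infty\min(s,t)(1+t)^{-2}dt=\log(1+s)$. We obtain
$$
\int\log(1+\Psi)\,d\sigma\ge\int_{\mathbb T}\big[(1+\Psi)\log(1+\Psi)-\Psi\big]\,dm,
$$
which is the assertion. ∎

**Proposition 2.** If $U_\mu\le\beta<\infty$ $\mu$-a.e., there is an outer function $G$ with $|G|\ge1$ such that
$$
\int P_\zeta(\xi)\,|G(\zeta)|\,d\mu(\zeta)\le e\beta\,|G(\xi)|\qquad\text{for a.e. }\xi\in\mathbb T.\tag{6}
$$

*Proof.* We may assume $\mu\ne0$ and $\beta=1$. Since $P_z\ge(1-|z|^2)/4$, the measure $\mu$ is finite. Start with $u_0=1$ on $\mathbb T$, and define
$$
V_n=\exp P[\log u_n],\qquad d\sigma_n=e^{-1}V_n\,1_{\{|\zeta|\le n/(n+1)\}}\,d\mu,\qquad \Psi_n=\Psi_{\sigma_n},\qquad u_{n+1}=1+\Psi_n|_{\mathbb T}.
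$$
Each $u_n$ is continuous. By induction, $u_n$, $V_n$ and $\sigma_n$ increase with $n$. In particular,
$$
\int_{\mathbb T}\Psi_n\log u_{n+1}\,dm=\int\log V_{n+1}\,d\sigma_n\ge\int\log V_n\,d\sigma_n .
$$
Combine this with Lemma 1, and then use $\log t\le t-1$:
$$
\begin{aligned}
\int_{\mathbb T}\log u_{n+1}\,dm
&\le\int\log\frac{e(1+\Psi_n)}{V_n}\,d\sigma_n\\
&\le\int(1+\Psi_n)\,d\mu-\sigma_n(\mathbb D)\\
&=\mu(\mathbb D)+\int(U_\mu-1)\,d\sigma_n\ \le\ \mu(\mathbb D).
\end{aligned}
$$
So $u=\lim u_n$ satisfies $u\ge1$ and $\log u\in L^1(\mathbb T)$. Let $G$ be the outer function with boundary modulus $u$. By monotone convergence, $V_n\uparrow|G|$ in $\mathbb D$, and
$$
u(\xi)=1+e^{-1}\int P_\zeta(\xi)\,|G(\zeta)|\,d\mu(\zeta).
$$
This implies (6). ∎

**Proof of the inequality in Theorem C.** For $h\in H^p$, Jensen's inequality gives
$$
\frac{|h(\zeta)|^p}{|G(\zeta)|}\le\exp P\Big[\log\frac{|h|^p}{|G|}\Big](\zeta)\le\int_{\mathbb T}P_\zeta\,\frac{|h|^p}{|G|}\,dm .
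$$
Multiply by $|G(\zeta)|$, integrate against $\mu$, and apply (6). ∎

Sharpness is proved in §6.

## 3. Proof of Theorem A(a) and (b)

### The kernel

Assume $N(w)<\infty$. Apply Proposition 2 to $\mu_w$ with $\beta=U(w)$, and set
$$
H_\zeta(z)=\Big(\frac{1-|\zeta|^2}{1-\bar\zeta z}\Big)^2\frac{G(\zeta)}{G(z)},\qquad k_w(z,\zeta)=\frac{H_\zeta(z)}{b_\zeta(z)}.
$$
Since $H_\zeta\in H^\infty$ and $H_\zeta(\zeta)=1$, this is a solution kernel. Its operator is
$$
Lf(z)=\frac1{\pi G(z)}\int_{\mathbb D}\frac{G(\zeta)f(\zeta)}{(z-\zeta)(1-\bar\zeta z)}\,dA(\zeta).\tag{7}
$$
Inequality (6) says that $\int|H_\zeta(\xi)|\,w\,d\lambda(\zeta)\le eU(w)$ for a.e. $\xi\in\mathbb T$. Therefore
$$
\int P[|H_\zeta|](z)\,w(\zeta)\,d\lambda(\zeta)\le eU(w),\qquad z\in\mathbb D.\tag{8}
$$
The function
$$
k_w(\cdot,\zeta)-\Big(\frac1{b_\zeta}-\overline{b_\zeta}\Big)=\frac{H_\zeta-1}{b_\zeta}+\overline{b_\zeta}
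$$
is bounded and harmonic, and its boundary values $H_\zeta/b_\zeta$ have modulus $|H_\zeta|$. Hence
$$
|k_w(z,\zeta)|\le P[|H_\zeta|](z)+\frac{1-\rho^2}{\rho}.\tag{9}
$$
Together, (8) and (9) give $\|k_w\|_w\le eU(w)+N(w)$.

Now let $w=1_K$ and $0<r<1$. Use (9) where $\rho<r$, and use $|k_w|\le P[|H_\zeta|]/r$ where $\rho\ge r$. In polar coordinates about $z$,
$$
\int_{D(z,r)}\frac{1-\rho^2}{\rho}\,d\lambda=2\operatorname{artanh}r,\qquad \int_{D(z,r)}(1-\rho^2)\,d\lambda=\log\frac1{1-r^2}.\tag{10}
$$
So $\|k_K\|_K\le eU(K)/r+2\operatorname{artanh}r$. The choice $r=eU(K)/(1+eU(K))$ gives the bound in (b).

For later use, note that both integrands in (10) decrease with $\rho$. The values in (10) therefore also bound the integrals over any other disc $D(p,r)$, since it has the same $\lambda$-measure.

### The converse

If $F$ solves (1) and $\varphi$ is an automorphism of $\mathbb D$, then
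$$
F\circ\varphi\ \text{ solves (1) with datum }\ (f\circ\varphi)\,\overline{\varphi'}/|\varphi'|.\tag{11}
$$
Hence $\Lambda(w\circ\varphi)=\Lambda(w)$. Also $N_{w\circ\varphi}=N_w\circ\varphi$.

Suppose every scalar datum has a bounded solution. The map $f\mapsto F+H^\infty$ from $L^\infty_w(\mathbb C)$ to $L^\infty(\mathbb D)/H^\infty$ has closed graph, so $\Lambda(w)<\infty$. By invariance, it remains to prove $N_w(0)\le2\Lambda(w)$.

Let $F$ be a bounded solution for $f=w\zeta/|\zeta|$. Let $\phi\in C_c^\infty(0,1)$ increase from $0$ to $1$ and then decrease to $0$. Test (1) against $\phi(|\zeta|)/\zeta$, whose $\bar\partial$-derivative is $\phi'(|\zeta|)/(2|\zeta|)$. This gives
$$
\frac1\pi\int\frac{w(\zeta)\,\phi(|\zeta|)}{|\zeta|(1-|\zeta|^2)}\,dA\le\|F\|_\infty\int_0^1|\phi'|\,dr=2\|F\|_\infty.
$$
As $\phi\uparrow1$, the left side tends to $N_w(0)$. This completes the proof of (a).

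### Regularity

Let $w=1_K$ and $F=Lf$. The function $|G|w$ is locally bounded. It lies in $L^1(dA)$ because $\int|k_w(0,\zeta)|\,w\,d\lambda<\infty$. So (7) defines a continuous function.

Let $\varphi$ be an automorphism. By (11), on $D(0,\frac12)$ the function $F\circ\varphi$ is the sum of two terms:

- the Cauchy transform of a function supported in that disc and bounded by $\frac43\|f\|_\infty$;
- a holomorphic function, by Weyl's lemma applied after composing with linear functionals.

The first term is $O(\|f\|_\infty)$ and has modulus of continuity $O(\|f\|_\infty\,t\log(e/t))$. The second is $O(\|F\|_\infty+\|f\|_\infty)$, so Cauchy's estimates apply to it. Since $\varphi$ is arbitrary,
$$
\|F(z)-F(z')\|\le c\,(\|F\|_\infty+\|f\|_\infty)\,\rho(z,z')\log\frac e{\rho(z,z')}
$$
with an absolute constant $c$. Thus $F\in C_\rho(\mathbb D,X)$.

The same decomposition with a smooth cutoff proves (iii), because the Cauchy transform of a compactly supported $C^1$ function is $C^1$. Property (i) holds because the kernel is scalar. Finally, the values of $F$ lie in $\|k_K\|_K$ times the closed absolutely convex hull of the essential range of $f$. Mazur's theorem then gives (ii). ∎

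## 4. The upper bounds in Theorem B

The function $\log S$ is increasing, vanishes at $0$, and is convex, since $(\log S)''=t^{-2}-\sinh^{-2}t>0$. Hence $S(s+t)\ge S(s)S(t)$. Also $\log S(t)<\min\{t,t^2/6\}$ for $t>0$.

**Lemma 3.** Let $\delta(Z)\ge\delta$, let $z\in\mathbb D$, and let $p_*$ be a point of $Z$ that is $\rho$-nearest to $z$. Then
$$
\sum_{p\in Z\setminus\{p_*\}}\log\frac1{\rho(z,p)}\le\tau .
$$

*Proof.* We may assume that $Z$ is finite and $z=0$. Call the sum $t$. If $p_*=0$, then $t\le\log(1/\delta)=\log S(\tau)\le\tau$.

Otherwise put $t_p=\log(1/|p|)$ and $t_*=t_{p_*}=\max_p t_p$. Let $B$ be the Blaschke product with zeros $Z$. By the residue theorem,
$$
\overline{B(0)}=\frac1{2\pi i}\int_{\mathbb T}\frac{d\xi}{\xi B(\xi)}=\frac1{B(0)}+\sum_{p\in Z}\frac1{pB'(p)}.
$$
Since $|B(0)|=e^{-t_*-t}$ and $(1-|p|^2)|B'(p)|\ge\delta$, it follows that
$$
\sinh(t_*+t)\le\frac1\delta\sum_p\sinh t_p\le\frac{S(t_*)}\delta\,(t_*+t).
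$$
Thus $S(t_*)S(t)\le S(t_*+t)\le S(t_*)/\delta$, and so $t\le\tau$. ∎

Let $K\in\mathcal K(\epsilon,\delta)$ have chain $Z$, so that $K\subset\bigcup_{p\in Z}D(p,\epsilon)$. Fix $z$, choose $p_*$ as in Lemma 3, and put $K'=K\setminus D(p_*,\epsilon)$. The function $\log\rho(z,\cdot)^{-2}$ is superharmonic, so
$$
\int_{K'}(1-\rho^2)\,d\lambda\le\int_{K'}\log\rho^{-2}\,d\lambda\le\alpha\sum_{p\ne p_*}\log\rho(z,p)^{-2}\le2x.\tag{12}
$$

The difference $N_K(z)-U_K(z)$ is the integral over $K$ of $\kappa(\rho)=(1-\rho^2)(1-\rho)/\rho$. For $0<s\le1$ we have $\int_{\{\rho<s\}}\kappa\,d\lambda=2\log(1+s)$. With (10) and (12), this gives
$$
U(K)\le\log\frac1{1-\epsilon^2}+2x,\qquad N(K)\le U(K)+2\log2.\tag{13}
$$

We claim that also $\int_{K'}\kappa\,d\lambda\le4y$. This is clear if $y\ge1$, and it follows from (12) if $y=0$. So let $0<y<1$, and put $\ell=\log(e+1/x)$, so that $x=y^2\ell$. Since $x\ge y^2$, we have $\ell\le\log y^{-2}+ey^2$. Using $1-y^2\le\min\{1,\log y^{-2}\}$ and $ey(1-y)<1$, we get
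$$
(1-y)(1-y^2)\,\ell\le(1-y)(1+ey^2)\log y^{-2}\le\log y^{-2}.
$$
This says that $\kappa(y)/\log y^{-2}\le y/x$. The ratio $\kappa(r)/\log r^{-2}=(1-r)S(\log\frac1r)$ decreases in $r$. So by (12), the part of $K'$ where $\rho\ge y$ contributes at most $2y$. The part where $\rho<y$ contributes at most $2\log(1+y)\le2y$. This proves the claim.

Consequently $N(K)\le2\operatorname{artanh}\epsilon+2x+4y$. By Theorem A(a) and (13),
$$
\|k_K\|_K\le2(1+e)(\operatorname{artanh}\epsilon+x)+4y\le8R.
$$
By Theorem A(b) and (13), for fixed $\epsilon$ and $\delta\to0$,
$$
\Phi^*\le2e\alpha\tau+O_\epsilon(\log\tau)=2e\alpha\log\tfrac1\delta+O_\epsilon(\log\log\tfrac1\delta).
$$

## 5. The lower bounds in Theorem B

The disc $D(0,\epsilon)$ has the chain $\{0\}$. So Theorem A(a) and (10) give $\Phi\ge\operatorname{artanh}\epsilon$. This settles the case $\delta=1$, and we now assume $\gamma:=\log(1/\delta)>0$. From $e^\gamma=S(\tau)\ge\cosh(\tau/2)$ we get
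$$
\tau\le2\gamma+2\log\big(1+\sqrt{1-e^{-2\gamma}}\big)\le2\gamma+2\sqrt{2\gamma}\le5\max\{\gamma,\sqrt\gamma\}.\tag{14}
$$

We use the easy half of the classical duality between (1) and Carleson embeddings. For a weight $w$ supported in $\{|z|\le r_0\}$, where $r_0<1$, put
$$
C(w)=\sup\Big\{\int|h|\,d\mu_w:\ h\in H^\infty\text{ zero-free},\ \|h\|_{H^1}=1\Big\}.
$$
Take such an $h$, and let $F$ be a bounded solution of (1) with $f=w\bar h/|h|$. Then $F$ is holomorphic in $r_0<|z|<1$. For $r_0<r<1$, Stokes' formula gives
$$
\int|h|\,d\mu_w=\frac1{2\pi i}\int_{|z|=r}Fh\,dz\le\max_{|z|=r}|F|.\tag{15}
$$
In particular, $\Lambda(w)\ge C(w)\ge\mu_w(\mathbb D)$.

### 5.1. Stacking layers

For a finite set $Z$, put $g_Z(z)=\sum_{p\in Z\setminus\{z\}}\log(1/\rho(z,p))$. Then $\delta(Z)\ge\delta$ if and only if $g_Z\le\gamma$ on $Z$. Note that $g_Z(z)\to0$ as $|z|\to1$.

Fix $a>0$ so small that $1/S(a)>2\epsilon/(1+\epsilon^2)$. For a finite union of arcs $E\subset\mathbb T$ and a positive integer $M$, define
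$$
Z(E,M)=\{e^{-a/M}\xi:\ \xi\in E,\ \xi^M=1\},\qquad K(E,M)=\bigcup_{p\in Z(E,M)}D(p,\epsilon).
$$
These layers have three properties.

**(L1)** We have $g_{Z(E,M)}\le\log S(a)$ on $Z(E,M)$. In particular, the discs forming $K(E,M)$ are disjoint.

It suffices to take $E=\mathbb T$. The Blaschke product is then $B=(z^M-e^{-a})/(1-e^{-a}z^M)$. At each of its zeros, $(1-|p|^2)|B'(p)|=M\sinh(a/M)/\sinh a\ge1/S(a)$.

**(L2)** As $M\to\infty$, $g_{Z(E,M)}\to aP[1_E]$ locally uniformly in $\mathbb D$.

Indeed, $\log(1/\rho(z,e^{-a/M}\xi))=\frac aMP_z(\xi)+O(M^{-2})$ locally uniformly in $z$, so these are Riemann sums.

**(L3)** Fix $0<\eta<1$. As $M\to\infty$, $\mu_{K(E,M)}(\{P[1_E]>1-\eta\})\to2a\alpha\,m(E)$.

Indeed, a Möbius change of variable gives
$$
\int_{D(p,\epsilon)}(1-|z|^2)\,d\lambda=\int_0^{\epsilon^2}\frac{(1-|p|^2)\,ds}{(1-s)(1-|p|^2s)}=\log\big(1+\alpha(1-|p|^2)\big)\sim\frac{2a\alpha}M .
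$$
Each disc lies within Euclidean distance $O(1/M)$ of $p/|p|$. Moreover $P[1_E](z)\to1$ uniformly as $z$ approaches a compact subset of the interior of $E$. Counting roots of unity gives (L3).

Now fix $n$ and $\eta\in(0,1)$. We build layers $Z_j=Z(E_j,M_j)$ and $K_j=K(E_j,M_j)$ for $0\le j<n$, where $E_j$ may depend on the earlier layers. Once $E_j$ is given, choose $M_j$ so large that:

- $K_j$ is disjoint from the earlier $K_i$;
- $\sum_{i<j}g_{Z_i}\le\eta$ on $Z_j$;
- $g_{Z_j}\le aP[1_{E_j}]+\eta$ on the earlier $Z_i$;
- the quantity in (L3) is within $\eta$ of its limit.

Then $Z=\bigcup Z_j$ is an $\epsilon$-chain of the relatively compact set $K=\bigcup K_j$. Moreover,
$$
g_Z\le\log S(a)+a\sum_{j<i<n}P[1_{E_i}]+n\eta\quad\text{on }Z_j,\tag{16}
$$
$$
\mu_K(K_j')\ge2a\alpha\,m(E_j)-\eta,\qquad\text{where }K_j'=K_j\cap\{P[1_{E_j}]>1-\eta\}.\tag{17}
$$

### 5.2. The bound $2e\alpha\gamma$

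**Proposition 4.** The supremum of $C(K)$ over relatively compact $K\in\mathcal K(\epsilon,\delta)$ is at least $2e\alpha\gamma$.

*Proof.* Take $a<\gamma$ as in §5.1, and put $q=1-a/\gamma$ and $E_0=\mathbb T$. After layer $j$ has been chosen, cut $E_j$ into short arcs and keep a subarc of proportion $q$ from each. This defines $E_{j+1}\subset E_j$, with $m(E_{j+1})=q^{j+1}$. If the arcs are short enough, then
$$
\big|P[1_{E_{j+1}}]-qP[1_{E_j}]\big|\le\eta\quad\text{on }K_0\cup\dots\cup K_j.
$$
It follows that
$$
\big|P[1_{E_i}]-q^{i-j}P[1_{E_j}]\big|\le n\eta\quad\text{on }K_j,\qquad j<i\le n.\tag{18}
$$
In what follows, constants in $O(\eta)$ depend only on $a,\gamma,\epsilon,n$. By (16) and (18), on $Z$ we have
$$
g_Z\le\log S(a)+\frac{aq}{1-q}+O(\eta)=\gamma-\big(a-\log S(a)\big)+O(\eta).
$$
So $K\in\mathcal K(\epsilon,\delta)$ when $\eta$ is small.

Let $v=\sum_{i=1}^n1_{E_i}$, and let $h$ be the outer function with $|h|=q^{-v}$ on $\mathbb T$. Then
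$$
\|h\|_{H^1}=\sum_{j=0}^{n-1}q^{-j}(q^j-q^{j+1})+1=n(1-q)+1.
$$
On $K_j'$, the nesting of the sets and (18) give $P[v]\ge j+(q+\dots+q^{n-j})-O(\eta)$. Since $|h|=q^{-P[v]}$ in $\mathbb D$, (17) yields
$$
C(K)\ge\frac{2a\alpha}{n(1-q)+1}\sum_{j=0}^{n-1}q^{-(q+\dots+q^{n-j})}-O(\eta).
$$
Let $\eta\to0$ and then $n\to\infty$. The right side tends to $2\alpha\gamma\,q^{-q/(1-q)}$. Finally let $a\to0$. Then $q\to1$ and $q^{-q/(1-q)}\to e$. ∎

Thus $\Phi\ge2e\alpha\gamma$. Together with §4, this proves the asymptotic formula in Theorem B.

### 5.3. The bound $x/5$

By (14) and Proposition 4, it suffices to show that $\Phi\ge\alpha\sqrt\gamma$.

Use §5.1 with $a=\sqrt\gamma/n$, where $n$ is large, and $E_0=\mathbb T$. To obtain $E_{j+1}$ from $E_j$, delete the arcs of angular half-length $\theta_j=\pi/(2nM_j)$ centred at the $M_j$-th roots of unity. Each step removes measure at most $1/(2n)$, so $m(E_j)\ge\frac12$.

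Let $p\in Z_j$ and $i>j$. The set $E_i$ avoids the deleted arc centred at $p/|p|$, so
$$
P[1_{E_i}](p)\le\frac2\pi\arctan\Big(\frac{1-|p|}{1+|p|}\cot\frac{\theta_j}2\Big)\le\frac2\pi\cdot\frac a{2M_j}\cdot\frac2{\theta_j}=\frac{4an}{\pi^2}.
$$
By (16), $g_Z\le(\frac16+\frac4{\pi^2})\gamma+n\eta<\gamma$ on $Z$ when $\eta$ is small. So $K\in\mathcal K(\epsilon,\delta)$. By (17), $\Lambda(K)\ge\mu_K(\mathbb D)\ge\alpha\sqrt\gamma-n\eta$. Now let $\eta\to0$.

### 5.4. The bound $y/20$

Put $s=y/20$. If $x\ge1$, then $y\le x$ and §5.3 gives $\Phi\ge s$. If $s\le\epsilon$, then $\Phi\ge\operatorname{artanh}\epsilon\ge s$. So assume $x<1$ and $\epsilon<s<1/20$.

Then $\alpha\le\frac43\epsilon^2$ and $\alpha\tau=x\ge y^2>400\epsilon^2$, so $\tau>300$. By (14), $\gamma>1$ and $\tau\le5\gamma$. Hence $x\le\frac{20}3\epsilon^2\gamma$.

Let $Z$ be any $\epsilon$-chain of $K=D(0,s)$. For $\epsilon\le t\le s$, a disc $D(z,t)$ contains at most $10t^2/\epsilon^2$ points of $Z$. This follows by comparing $\lambda$-measures, since the discs of radius $\epsilon/2$ about those points are disjoint and lie in $D(z,3t/2)$. Thus, for $p\in Z$,
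$$
g_Z(p)=\int_\epsilon^1\#\{p'\ne p:\rho(p,p')<t\}\,\frac{dt}t\le\frac{10}{\epsilon^2}\int_0^1\min(t,s)^2\,\frac{dt}t=\frac{5s^2}{\epsilon^2}\log\frac e{s^2}.
$$
With $\ell=\log(e+1/x)$ we have $s^2=x/(400\ell)$, and
$$
\log(e/s^2)=\log(400e)+\log\ell+\log(1/x)\le9\ell.
$$
Therefore $g_Z(p)\le45x/(400\epsilon^2)\le\frac34\gamma$. So $K\in\mathcal K(\epsilon,\delta)$, and $\Phi\ge\frac12N(K)\ge\operatorname{artanh}s\ge s$.

We have shown that $\operatorname{artanh}\epsilon\le\Phi$, $x\le5\Phi$ and $y\le20\Phi$. Adding these gives $R\le26\Phi$. Theorem B is proved. ∎

## 6. Sharpness of the constants

### 6.1. The constant $e$

Fix $\epsilon$ and let $\delta\to0$. By (13), $N(K)\le(2+o(1))\alpha\gamma$ uniformly over $\mathcal K(\epsilon,\delta)$. So Proposition 4 gives
$$
\sup_{K\Subset\mathbb D}\frac{C(K)}{N(K)}\ge e.\tag{19}
$$
Since $U(K)\le N(K)$, the constant in Theorem C is sharp for $p=1$. The test functions are zero-free, so replacing $h$ by $h^{1/p}$ gives sharpness for every $p$.

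For (4), take $\varphi(z)=\int_K\log\rho(z,\zeta)^2\,d\lambda(\zeta)$. This is a nonpositive subharmonic function. Since $\log\rho^{-2}\le(1-\rho^2)/\rho$, we have $\|\varphi\|_\infty\le N(K)$. Also
$$
\frac1{2\pi}\Delta\varphi\,\log\frac1{|z|}\,dA=1_K\log|z|^{-2}\,d\lambda\ge d\mu_K .
$$
So (19) shows that $e$ is sharp in (4). Theorem C is proved. ∎

### 6.2. The constant $1+e$, for weights

We add to a nearly extremal weight many small bumps near the boundary. They hardly change $N$, but they force the solution to be larger by almost $1$.

Fix $0<\eta<1$. By (19), there are a bounded compactly supported weight $w_0$ and a zero-free $h\in H^\infty$ with
$$
N(w_0)=1,\qquad\|h\|_{H^1}=1,\qquad\int|h|\,d\mu_{w_0}>e-\eta.
$$
Choose an annulus $\Omega=\{r_0<|z|<1\}$, disjoint from the support of $w_0$, on which $N_{w_0}<\eta$. Fix $r\in(r_0,1)$.

The holomorphic functions on $\Omega$ bounded by $10$ are equicontinuous on $r\mathbb T$. Choose finitely many pairs $(p_j,c_j)\in r\mathbb T\times\mathbb T$, with distinct $p_j$, so densely that every such function $g$ satisfies
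$$
\max_j|g(p_j)+c_j|\ge\max_{r\mathbb T}|g|+1-\eta.\tag{20}
$$
For small $s>0$, the discs $D(p_j,s)$ are disjoint and lie in $\Omega$. Put
$$
w_s=w_0+\frac1{2s}\sum_j1_{D(p_j,s)},\qquad \chi_s=\sum_jc_j\Big(1-\frac{\rho(\cdot,p_j)}s\Big)_+ .
$$
By (10), the $j$-th added term contributes at most $s^{-1}\operatorname{artanh}s$ to $N_{w_s}$ at every point. Outside any fixed neighbourhood of $p_j$ it contributes $O(s)$. Hence
$$
\limsup_{s\to0}N(w_s)\le1+\eta.
$$

Since $(1-|z|^2)|\bar\partial\rho(z,p)|=\frac12(1-\rho(z,p)^2)\le\frac12$, the datum
$$
f_s=w_0\bar h/|h|+(1-|z|^2)\,\bar\partial\chi_s
$$
satisfies $|f_s|\le w_s$. Choose a solution $F_s$ with $\|F_s\|_\infty\le\Lambda(w_s)+s$. By Theorem A(a), this is less than $9$ for small $s$.

The function $g=F_s-\chi_s$ solves (1) with datum $w_0\bar h/|h|$. It is holomorphic on $\Omega$ and bounded by $10$. By (15), $\max_{r\mathbb T}|g|>e-\eta$. The function $F_s=g+\chi_s$ is continuous on $\Omega$, and $F_s(p_j)=g(p_j)+c_j$. So (20) gives
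$$
\Lambda(w_s)+s\ge e+1-2\eta.
$$
Thus $\Lambda(w)/N(w)$ comes arbitrarily close to $1+e$ for bounded compactly supported weights.

### 6.3. The constant $\frac12$, for weights

For $0<s<\frac12$, take
$$
w(\zeta)=\frac{1-|\zeta|^2}{|\zeta|}\,1_{\{s\le|\zeta|\le1/2\}},\qquad k(z,\zeta)=(1-|\zeta|^2)\frac{z+\zeta}{2\zeta(z-\zeta)}.
$$
Then $k$ is a solution kernel, and $N(w)\ge N_w(0)=2\log\frac1{2s}$. On the other hand,
$$
\int|k(z,\zeta)|\,w\,d\lambda\le\log\frac1{2s}+\int_{\mathbb C}\Big(\frac{|z+\zeta|}{|z-\zeta|}-1\Big)_+\frac{dA(\zeta)}{2\pi|\zeta|^2}.
$$
The last integral vanishes for $z=0$. For $z\ne0$ it converges, and by scaling it does not depend on $z$. Hence $\|k\|_w/N(w)\le\frac12+o(1)$ as $s\to0$.

### 6.4. From weights to compact sets

Let $w$ be one of the weights of §6.2 or §6.3. The ratios in question are unchanged when $w$ is multiplied by a constant, so assume $w\le1$. Let $Q\subset\mathbb D$ be a closed disc containing the support of $w$ in the first case, and the annulus $\{s\le|\zeta|\le\frac12\}$ in the second.

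There are compact sets $K_n\subset Q$ with $1_{K_n}\to w$ weak-star in $L^\infty(Q)$. To construct them, divide $Q$ into cells of diameter less than $1/n$. In each cell choose a compact subset whose area approximates the integral of $w$ over that cell, with total error less than $1/n$.

As an element of $L^1(Q)$, the function $(1-\rho(z,\cdot)^2)/\rho(z,\cdot)$ depends continuously on $z\in\overline{\mathbb D}$. In the second case, so does $|k(z,\cdot)|$. Bounded weak-star convergence is uniform on compact subsets of $L^1(Q)$. Therefore $N(K_n)\to N(w)$, and in the second case $\|k\|_{K_n}\to\|k\|_w$.

Finally, let $|f|\le w$, and put $f_n=1_{K_n}f/w$, with $0/0=0$. Then $|f_n|\le1_{K_n}$, and $f_n\to f$ weak-star. Choose solutions $F_n$ for $f_n$ with $\|F_n\|_\infty\le\Lambda(K_n)+1/n$. They are uniformly bounded by Theorem A(a), and every weak-star subsequential limit solves (1) for $f$. Hence $\Lambda(w)\le\liminf\Lambda(K_n)$.

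So the estimates of §6.2 and §6.3 pass to compact sets with arbitrarily small loss. This proves Theorem A(c). ∎

## References

1. B. Berndtsson, *Weighted estimates for $\bar\partial$ in domains in $\mathbb C$*, Duke Math. J. 66 (1992), 239–255.
2. A. Brudnyi, *$L^\infty$ estimates for the Banach-valued $\bar\partial$-problem in a disk*, arXiv:2208.11238.
3. A. Brudnyi, *Runge-type approximation theorem for Banach-valued $H^\infty$ functions on a polydisk*, arXiv:2401.17614.
4. V. P. Havin, A. H. Nersessian and J. Ortega-Cerdà, *Uniform estimates in the Poincaré–Aronszajn theorem on the separation of singularities of analytic functions*, arXiv:math/0506131.
5. P. W. Jones, *$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane*, Acta Math. 150 (1983), 137–152.
6. A. Nicolau, J. Ortega-Cerdà and K. Seip, *The constant of interpolation*, Pacific J. Math. 213 (2004), 389–398; arXiv:math/0301334.
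7. S. Petermichl, S. Treil and B. D. Wick, *Carleson potentials and the reproducing kernel thesis for embedding theorems*, Illinois J. Math. 51 (2007), 1249–1263; arXiv:math/0701851.
8. *The optimal bound $e$ in a dyadic version of Uchiyama's Lemma*, arXiv:2509.09491.
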